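\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gm}{\mathbf{g}}

\title{On continuity of drifts in CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let a group act by isometries on a proper CAT(0) space $X$.
We ask whether the drift of a random walk is a continuous function of the transition probabilities when their support is a fixed finite generating set.
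We prove that the answer is yes for every action if $X$ has dimension at most two, and that it is no in dimension three.
The counterexamples are symmetric nearest neighbor walks on a virtually free group acting properly on $X$.
For these walks, the possible sets of discontinuity are exactly the meagre $F_\sigma$ sets.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group acting by isometries on a metric space $(X,d)$ with a base point $o$.
Fix a finite set $S$ which generates $G$ as a semigroup, and let $\Delta(S)$ be the open simplex of probability measures with support $S$.
Each $\mu\in\Delta(S)$ defines a random walk $Z_n=g_1\cdots g_n$ with independent increments of law $\mu$.
Its {\em drift}
$$\ell(\mu):=\lim_{n\to\infty}\frac{d(o,Z_no)}{n}$$
exists and is constant almost surely.
The question of whether $\ell$ is continuous on $\Delta(S)$ goes back, for word metrics, to Erschler and Kaimanovich \cite{EK}; see the survey \cite{GL}.
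The support has to be fixed here, since the drift may jump when a weight tends to zero, even for $X=\R$ \cite{GMM}.

Continuity is known in two kinds of geometry.
The first is negative curvature in a broad sense.
It covers hyperbolic groups \cite{EK,GMM}, Teichm\"uller spaces \cite{MS,Mas}, non-elementary actions on Gromov hyperbolic spaces \cite{Gou}, and actions with independent contracting isometries, by the work of Choi \cite{Cho}.
In particular it covers proper CAT(0) spaces on which $G$ has two independent rank one elements.
The second kind consists of the symmetric spaces of non-compact type, where one uses the continuity of Lyapunov exponents; see \cite{FK,AEV}.
The ray approximation theorem of Karlsson and Margulis \cite{KM} holds in all complete CAT(0) spaces, so one may expect non-positive curvature alone to give continuity.
As far as we know, this has not been decided.

In this paper we settle the question for proper CAT(0) spaces, and the answer depends on the dimension.
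If $\dim X\le 2$, then $\ell$ is continuous on $\Delta(S)$ for every isometric action (Theorem \ref{thm.two}).
In dimension three it need not be.
Let $G=\Z/2*\Z/2*\Z/2$ with its three standard generators.
For every meagre $F_\sigma$ subset $E\subset\Delta(S)$, we construct a proper three-dimensional CAT(0) space with a proper action of $G$ such that $\ell$ is discontinuous exactly on $E$ (Theorem \ref{thm.three}).
Thus $E$ may consist of the simple random walk alone, or it may have full Lebesgue measure.
No other set can occur, because $\ell$ is always upper semicontinuous.
The same examples show that large deviations below the drift need not be exponentially unlikely (Corollary \ref{cor.ld}), in contrast with the hyperbolic case \cite{Gou}.

For the positive result we integrate the Busemann cocycle against stationary measures and pass to weak limits, as in \cite{FK,GMM,Mas}.
In our setting a single such integral may be smaller than the drift.
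The main step is to combine two of them, one for the walk and one for the reflected walk, so as to recover the drift (Lemma \ref{lem.compare}).
The negative result comes from a realization theorem (Theorem \ref{thm.real}).
It says that an upper semicontinuous function on the space of geodesics of a tree can be built into the large scale geometry of a CAT(0) space.

Section \ref{sec.pre} collects the facts on CAT(0) spaces that we use.
Dimension two is treated in Section \ref{sec.two}.
We construct the three-dimensional spaces in Section \ref{sec.space}, and compute the drift on them in Section \ref{sec.disc}.

\section{CAT(0) spaces and their boundaries}\label{sec.pre}
Our general reference is \cite{BH}.
Let $X$ be a proper CAT(0) space.
Its visual boundary $\partial X$ is compact and metrizable.
For $\zeta\in\partial X$, let $\beta_\zeta$ be the Busemann function with $\beta_\zeta(o)=0$.
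It is convex and $1$-Lipschitz, it depends continuously on $\zeta$, and for isometries $g,g'$,
\begin{equation}\label{eq.cocycle}
\beta_\zeta(gg'o)=\beta_\zeta(go)+\beta_{g^{-1}\zeta}(g'o).
\end{equation}
The angular metric $\angle=\sup_x\angle_x$ is lower semicontinuous on $\partial X\times\partial X$, and $(\partial X,\angle)$ is CAT(1) \cite[II.9]{BH}.
If $c,c'$ are rays to $\zeta,\zeta'$, then (see \cite[II.9.8]{BH} and \cite{KLM})
\begin{equation}\label{eq.slope}
\lim_{t\to\infty}\frac{d(c(t),c'(t))}{t}=2\sin\frac{\angle(\zeta,\zeta')}{2},\qquad
\lim_{t\to\infty}\frac{\beta_\zeta(c'(t))}{t}=-\cos\angle(\zeta,\zeta').
\end{equation}

By dimension we mean the geometric dimension of Kleiner \cite{Kle}.
It is the supremum of the topological dimensions of compact subsets, so for proper spaces it is the usual dimension.

\begin{prop}[\cite{Kle,Lyt,CL}]\label{prop.dim}
Suppose that $\dim X\le2$.
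\begin{enumerate}
\item The space $(\partial X,\angle)$ has dimension at most one, so its small balls are $\R$-trees.
\item Every ultralimit of $X$ has dimension at most two.
If a convex subset of it splits as $Y\times\R$, then $Y$ is an $\R$-tree.
\end{enumerate}
\end{prop}

\begin{thm}[Karlsson--Margulis \cite{KM}]\label{thm.KM}
If $\ell(\mu)>0$, then almost surely there is a geodesic ray $c$ with $d(Z_no,c(\ell(\mu)n))/n\to0$.
\end{thm}

The construction in Section \ref{sec.space} relies on the theorems of Reshetnyak and Cartan--Hadamard.

\begin{thm}[{\cite[II.11.1, II.4.1 and II.4.14]{BH}}]\label{thm.glue}\
\begin{enumerate}
\item Gluing two CAT(0) spaces along isometric complete convex subsets gives a CAT(0) space, in which both are convex.
\item A complete, simply connected, locally CAT(0) length space is CAT(0).
\item A locally isometric embedding between complete CAT(0) spaces is an isometric embedding.
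\end{enumerate}
\end{thm}

Finally, subadditivity gives
\begin{equation}\label{eq.inf}
\ell(\mu)=\inf_{n}\frac1n\E\, d(o,Z_no)
\end{equation}
for any metric space and any base point.
Hence $\ell$ is upper semicontinuous, and it is continuous wherever it vanishes.

\section{Continuity of drift in dimension two}\label{sec.two}
\subsection{Stationary measures on minimal sets}
Let $G$ act on a proper CAT(0) space $X$, and let $\mu\in\Delta(S)$ have drift $\ell=\ell(\mu)>0$.
The reflected measure $\breve\mu(g)=\mu(g^{-1})$ has the same drift.
Take independent increments $(g_n)_{n\in\Z}$ of law $\mu$, and define $Z_n$ for all $n\in\Z$ by $Z_0=1$ and $Z_n=Z_{n-1}g_n$.
Then $(Z_{-n})_{n\ge0}$ is a $\breve\mu$-random walk.
By Theorem \ref{thm.KM}, $Z_no$ and $Z_{-n}o$ converge to independent points $\xi,\breve\xi\in\partial X$.
Their laws $\nu$ and $\breve\nu$ are $\mu$-stationary and $\breve\mu$-stationary respectively.
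Since $d(Z_{-n}o,Z_no)/n\to2\ell$ in probability, (\ref{eq.slope}) shows that almost surely $\angle(\xi,\breve\xi)=\pi$.
It also shows that almost surely, for all $\zeta\in\partial X$,
\begin{equation}\label{eq.growth}
\frac{\beta_\zeta(Z_no)}{n}\to-\ell\cos\angle(\zeta,\xi),\qquad
\frac{\beta_\zeta(Z_{-n}o)}{n}\to-\ell\cos\angle(\zeta,\breve\xi).
\end{equation}

For a $\breve\mu$-stationary probability measure $\kappa$ on $\partial X$, put
$$I(\mu,\kappa):=\sum_{g\in S}\mu(g)\int\beta_\zeta(go)\,d\kappa(\zeta).$$
Stationarity and (\ref{eq.cocycle}) give
\begin{equation}\label{eq.add}
nI(\mu,\kappa)=\int\E\,\beta_\zeta(Z_no)\,d\kappa(\zeta),
\end{equation}
and therefore $I(\mu,\kappa)\le\ell(\mu)$.
These two facts do not need $\ell(\mu)>0$.

A {\em minimal set} is a minimal non-empty closed $G$-invariant subset of $\partial X$.
The support of a stationary measure is $G$-invariant, because $S$ generates $G$ as a semigroup.
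In particular, a stationary measure on a minimal set has full support in it.

\begin{lem}\label{lem.minimal}
For each minimal set $\Lambda$ there is $\alpha\in[0,\pi]$ with the following properties.
\begin{enumerate}
\item If $\mu_k\to\mu$ in $\Delta(S)$ and $\kappa_k$ is a $\breve\mu_k$-stationary probability measure on $\Lambda$, then $I(\mu_k,\kappa_k)\to\ell\cos\alpha$.
\item On an extension of the probability space there is a random point $b$, whose law has support $\Lambda$, such that $(b,(g_n)_{n\le0})$ is independent of $(g_n)_{n\ge1}$ and
$$\angle(b,\breve\xi)=\alpha,\qquad\angle(b,\xi)=\pi-\alpha\qquad\text{almost surely.}$$
\end{enumerate}
\end{lem}
\begin{proof}
The function $\varphi(\zeta)=-\E\cos\angle(\zeta,\xi)$ is lower semicontinuous by Fatou's lemma, and it satisfies $\varphi(\zeta)=\sum_g\mu(g)\varphi(g^{-1}\zeta)$.
So the set where $\varphi|_\Lambda$ attains its minimum is non-empty, closed and invariant.
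Thus $\varphi$ is constant on $\Lambda$, and we write this constant as $\cos\alpha$.
By (\ref{eq.growth}), (\ref{eq.add}) and bounded convergence, $I(\mu,\kappa)=\ell\cos\alpha$ for every $\breve\mu$-stationary $\kappa$ on $\Lambda$.
Every weak limit of the measures $\kappa_k$ is such a measure, and $I$ is jointly continuous.
This proves (1).

For (2), take $\kappa$ ergodic.
Let $(g_n,b_n)_{n\in\Z}$ be the associated stationary Markov chain, in which $b_n=g_n^{-1}b_{n-1}$ has law $\kappa$, and put $b=b_0$.
This chain is ergodic, and $b$ has the stated independence.
By (\ref{eq.cocycle}),
$$\beta_b(Z_no)-\beta_b(Z_{n-1}o)=\beta_{b_{n-1}}(g_no)\qquad(n\in\Z).$$
Birkhoff's theorem, applied in both directions of time, gives $\beta_b(Z_{\pm n}o)/n\to\pm\ell\cos\alpha$.
Comparing with (\ref{eq.growth}), we obtain the two angles.
\end{proof}

\subsection{Distance and pairs of Busemann functions}
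\begin{lem}\label{lem.lip}
Let $A,B\ge0$ and $\angle(\zeta,\zeta')\le\gamma\le\pi$.
Then $A\beta_\zeta-B\beta_{\zeta'}$ is Lipschitz with constant $(A^2+B^2-2AB\cos\gamma)^{1/2}$.
\end{lem}
\begin{proof}
At a point of a unit speed geodesic, let $\vartheta$ and $\vartheta'$ be the angles between its forward direction and the rays to $\zeta$ and $\zeta'$.
Then $|\vartheta-\vartheta'|\le\gamma$.
By the first variation formula, the right derivative of our function has absolute value
$|A\cos\vartheta-B\cos\vartheta'|\le|Ae^{i\vartheta}-Be^{i\vartheta'}|$, which is at most the stated constant.
\end{proof}

Choose minimal sets $\Lambda\subset\supp\breve\nu$ and $\breve\Lambda\subset\supp\nu$.
Let $\alpha$ and $b$ be given by Lemma \ref{lem.minimal} for $\mu$ and $\Lambda$.
Let $\breve\alpha$ and $\breve b$ be given by the same lemma for $\breve\mu$ and $\breve\Lambda$, so that $\angle(\breve b,\xi)=\breve\alpha$ and $\angle(\breve b,\breve\xi)=\pi-\breve\alpha$.
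We realize $(b,(g_n)_{n\le0})$ and $(\breve b,(g_n)_{n\ge1})$ independently on one probability space.

\begin{lem}\label{lem.compare}
Suppose that $\dim X\le2$, that $G$ fixes no point of $\partial X$, and that $\alpha,\breve\alpha>0$.
Then $\sin(\alpha+\breve\alpha)\ne0$, and for all $g\in G$, $\zeta\in\Lambda$ and $\zeta'\in\breve\Lambda$,
\begin{equation}\label{eq.compare}
\bigl|\sin\breve\alpha\cdot\beta_\zeta(go)+\sin\alpha\cdot\beta_{\zeta'}(g^{-1}o)\bigr|\le|\sin(\alpha+\breve\alpha)|\,d(o,go).
\end{equation}
\end{lem}
\begin{proof}
The points $b$ and $\xi$ are independent and $\angle$ is lower semicontinuous.
Hence $\angle\le\pi-\alpha$ on $\Lambda\times\supp\nu$.
Together with the symmetric statement, this gives
\begin{equation}\label{eq.dom}
\angle\le\pi-\max(\alpha,\breve\alpha)\quad\text{on }\Lambda\times\breve\Lambda.
\end{equation}
If $\angle$ vanished on $\Lambda\times\breve\Lambda$, then $\Lambda$ would be a single fixed point.
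So $\alpha,\breve\alpha<\pi$.

Almost surely, each of $b$ and $\breve b$ is then an interior point of a geodesic of length $\pi$ from $\breve\xi$ to $\xi$ in $(\partial X,\angle)$.
We claim that these two geodesics coincide.
If they do not, they meet only at their endpoints, since geodesics of length less than $\pi$ are unique.
By Proposition \ref{prop.dim}, their union is a closed local geodesic of length $2\pi$.
In a CAT(1) space such a curve is an isometrically embedded circle.
Thus $\angle(b,\breve b)=\pi-|\alpha-\breve\alpha|$, which contradicts (\ref{eq.dom}).

It follows that $\angle(b,\breve b)=\gamma:=|\pi-\alpha-\breve\alpha|$ almost surely.
Since $b$ and $\breve b$ are independent, $\angle\le\gamma$ on $\Lambda\times\breve\Lambda$.
As before $\gamma\ne0$, and so $\sin(\alpha+\breve\alpha)\ne0$.
We apply Lemma \ref{lem.lip} to the pair $(\zeta,g\zeta')$ with $A=\sin\breve\alpha$ and $B=\sin\alpha$.
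The Lipschitz constant is $|\sin(\alpha+\breve\alpha)|$, because
$$\sin^2\breve\alpha+\sin^2\alpha+2\sin\alpha\sin\breve\alpha\cos(\alpha+\breve\alpha)=\sin^2(\alpha+\breve\alpha).$$
Since $\beta_{g\zeta'}(go)=-\beta_{\zeta'}(g^{-1}o)$, we get (\ref{eq.compare}).
\end{proof}

\begin{thm}\label{thm.two}
Let $G$ act by isometries on a proper CAT(0) space $X$ of dimension at most two, and let $S$ be a finite set generating $G$ as a semigroup.
Then $\ell$ is continuous on $\Delta(S)$.
\end{thm}
\begin{proof}
Suppose first that $G$ fixes no point of $\partial X$, and let $\mu_k\to\mu$.
By (\ref{eq.inf}), it is enough to prove $\liminf\ell(\mu_k)\ge\ell$ when $\ell=\ell(\mu)>0$.
Choose a $\breve\mu_k$-stationary measure $\kappa_k$ on $\Lambda$ and a $\mu_k$-stationary measure $\breve\kappa_k$ on $\breve\Lambda$.
If $\alpha=0$, then $\ell(\mu_k)\ge I(\mu_k,\kappa_k)\to\ell$ by Lemma \ref{lem.minimal}.
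The case $\breve\alpha=0$ is symmetric.
Otherwise we integrate (\ref{eq.compare}) against $\mu_k^{*n}\otimes\kappa_k\otimes\breve\kappa_k$, divide by $n$ and let $n\to\infty$.
By (\ref{eq.add}),
$$\bigl|\sin\breve\alpha\cdot I(\mu_k,\kappa_k)+\sin\alpha\cdot I(\breve\mu_k,\breve\kappa_k)\bigr|\le|\sin(\alpha+\breve\alpha)|\,\ell(\mu_k).$$
By Lemma \ref{lem.minimal} the left-hand side tends to $|\sin(\alpha+\breve\alpha)|\,\ell$, which gives the required inequality.

Suppose now that $G$ fixes the endpoint of a ray $c$.
We use the standard device of pushing the base point along $c$.
For each $g$, the function $d(c(t),gc(t))$ is convex and bounded, hence non-increasing.
So $G$ acts on the ultralimit of the pointed spaces $(X,c(n))$.
Exchanging the infima over $n$ and $t$ in (\ref{eq.inf}), we see that this action has the same drift as the original one, for every $\mu$.
The ray $c$ gives a line in the ultralimit, and all its translates are parallel to it with the same orientation.
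Its parallel set is an invariant convex subset $Y\times\R$ \cite[II.2.14]{BH}.
The action on it is a product action, by translations on $\R$, and $Y$ is an $\R$-tree by Proposition \ref{prop.dim}.
Thus $\ell^2=\ell_Y^2+\ell_\R^2$, where $\ell_\R$ is the absolute value of a linear function of $\mu$.

It remains to consider $\ell_Y$.
If $G$ has two independent hyperbolic elements on $Y$, then $\ell_Y$ is continuous.
Indeed, by \cite{Gou}, the drift on any Gromov hyperbolic space is lower semicontinuous at non-elementary measures.
Otherwise $G$ has a bounded orbit, a fixed end, or an invariant line whose ends it exchanges \cite{CM}.
In the first case $\ell_Y=0$.
In the second, pushing the base point as above shows that $\ell_Y$ is the absolute value of the mean of the Busemann character.
In the third case $\ell_Y=0$ again.
For if it were positive, Lemma \ref{lem.minimal} (1), applied to the line and the uniform measure on its two ends, would give $\alpha=\pi/2$.
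This contradicts Lemma \ref{lem.minimal} (2), as the only angles at infinity of a line are $0$ and $\pi$.
\end{proof}

\section{CAT(0) spaces of dimension three}\label{sec.space}
From now on $G=\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle$ and $S=\{s_1,s_2,s_3\}$.
The Cayley graph $\T$ is the trivalent tree, with edges labeled by $S$.
Let
$$\Omega:=\{\omega\in S^\Z\mid\omega_k\ne\omega_{k+1}\text{ for all }k\}.$$
A line in $\T$, parametrized by $\R$ with the vertices at the integers, determines the sequence $\omega\in\Omega$ in which $\omega_k$ labels the edge $[k,k+1]$.
Let $\sigma$ be the shift, and let $(\iota\omega)_k=\omega_{-k}$.
The input of our construction is a function $f$ of the following kind.

\begin{cond}\label{cond.f}
The function $f:\Omega\to[1,2]$ is upper semicontinuous, and $f\circ\iota=f$.
\end{cond}

We attach to each line of $\T$ a non-positively curved half-space with coordinates $(x,t,h)$, called a leaf.
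As the height $h$ grows, the length of $\partial_t$ approximates a multiple of $f$, and so it depends on more and more labels.
To glue the leaves we need convex subsets which depend only on the labels in a given segment.
For this purpose we shear the metric before each new approximation.

\begin{notation*}
We fix a sufficiently small absolute constant $\epsilon>0$.
The constants implied by $O(\epsilon)$ are absolute.
For $h\ge0$ we put
$$e(h):=1+\epsilon^2(1+h)^{-1/4},\qquad u(h):=-2\int_0^h\sqrt{e-1}.$$
Both functions are convex and decreasing.
They satisfy $|u'|\le2\epsilon$ and $u'u''=2e'$.
\end{notation*}

\subsection{The leaves}
Let $f_0=2$.
For $n\ge1$, let $f_n(\omega)$ be the maximum of $f$ over the sequences which agree with $\omega$ at all $|k|<n$.
Then $f_n$ decreases to $f_\infty:=f$, and $f_n\circ\iota=f_n$.
Fix a smooth even function $\phi\ge0$, supported in $(-1,1)$, with $\sum_{k\in\Z}\phi(t-k)=1$.
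For $\omega\in\Omega$ and $0\le n\le\infty$, put
$$w_n(t):=\sum_{k\in\Z}f_n(\sigma^k\omega)\,\phi(t-k-\tfrac12)\in[1,2].$$
The value $w_n(t)$ depends only on the labels of the edges contained in $[t-2n,t+2n]$.

Let $H_1\ge200$ be large in terms of $\epsilon$, as required in Lemma \ref{lem.leaf}.
Given $H_n$, choose $H_{n+1}>2H_n$ and a smooth, convex, decreasing function $e_n$ which equals $e$ near $[0,2H_n]$ and $e/2$ near $[H_{n+1},\infty)$.
To obtain it, cut off $e''$ beyond $2H_n+1$ so that $e$ becomes affine with negative slope, take the maximum with $e/2$, and smooth the corner.
Note that $H_n\ge200n$.
In the half-space $\{(x,t,h)\mid h\ge0\}$ we consider the slabs
$$\mathcal S_n:=\{H_n\le h\le2H_n\},\qquad\mathcal R_n:=\{2H_n\le h\le H_{n+1}\}\qquad(n\ge1),$$
and the smooth function
$$W(t,h):=\begin{cases}
2e&\text{if }h\le H_1,\\
w_{n-1}e&\text{on }\mathcal S_n,\\
(2w_n-w_{n-1})e+2(w_{n-1}-w_n)e_n&\text{on }\mathcal R_n.
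\end{cases}$$
Both coefficients in the last line are non-negative.
So $W$ is convex in $h$, and it decreases to $w_\infty(t)$.

We now define the shear.
Fix the following smooth functions on $\R$:
\begin{itemize}
\item $\chi\ge0$, supported in $(1,2)$, with $\int\chi=4$;
\item $\chi_0\ge0$, even, supported in $[-\frac1{100},\frac1{100}]$, with $\int\chi_0=1$;
\item $\tau$, odd, with $|\tau|\le1$ and $\tau=1$ on $[\frac1{100},\infty)$.
\end{itemize}
On $\mathcal S_n$ we also use the coordinate $y=\int_0^tw_{n-1}$, whose inverse $t(y)$ is $1$-Lipschitz.
Put $\chi_n(h)=\chi(h/H_n)/H_n$ and
$$\tau_n(x,y):=\int\tau\Bigl(\frac{t(y')-x}{H_n}\Bigr)\,\chi_0\Bigl(\frac{y'-y}{H_n}\Bigr)\,\frac{dy'}{H_n}.$$
The derivatives of $\tau_n$ of order $k$ in $(x,y)$ are $O(H_n^{-k})$, uniformly in $\omega$.
If $\pm(t-x)\ge H_n/50$, then $\tau_n=\pm1$.
Otherwise $\tau_n$ depends only on the labels in $[x-H_n,x+H_n]$.
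Let $a=\chi_n\tau_n/w_{n-1}$ on $\mathcal S_n$, and let $a=0$ outside these slabs.

\begin{defi}
The {\em leaf} $M_\omega$ is the half-space $\{h\ge0\}$ with the Riemannian metric
$$\gm_\omega:=dh^2+e^2dx^2+\epsilon^2W^2(dt+a\,dh)^2.$$
We put $p_r:=(r,r,0)$ for $r\in\R$, and $\psi:=x+u(h)$, $\breve\psi:=-x+u(h)$.
\end{defi}

Shifting $\omega$ corresponds to the isometry $(x,t)\mapsto(x-1,t-1)$.
By Condition \ref{cond.f}, reversing the line corresponds to the isometry $(x,t)\mapsto(-x,-t)$.
Hence each unparametrized line $L\subset\T$ has a well-defined leaf $M_L$.
We also note that $\nabla h$ and $\nabla x$ are orthogonal, of lengths $1$ and $1/e$.
The curve $r\mapsto p_r$ has speed $1+O(\epsilon)$.

\begin{lem}\label{lem.leaf}
If $H_1$ is large enough, then the following hold for all $\omega$.
\begin{enumerate}
\item We have $\gm_\omega\ge dx^2+dh^2$, $\gm_\omega\ge dx^2+\epsilon^2w_\infty^2dt^2$ and $|\partial_h|\le2$.
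\item The leaf $M_\omega$ is a closed convex subset of a Hadamard manifold.
\item The functions $\psi$ and $\breve\psi$ are convex.
\end{enumerate}
\end{lem}
\begin{proof}
(1) With $B=\epsilon W$, we have
$$dh^2+B^2(dt+a\,dh)^2\ge\frac{B^2}{1+B^2a^2}\,dt^2.$$
On $\mathcal S_n$ the quantity $B^2a^2$ is $O(\epsilon^2H_n^{-2})$, so $1+B^2a^2\le e^2$ when $H_1$ is large.
There $W=ew_{n-1}\ge ew_\infty$.
Elsewhere $a=0$ and $W\ge w_\infty$.
All three inequalities follow.

(2) and (3).
Consider first the metric with $a$ replaced by $0$.
It is a warped product, with warping function $e$, over the surface $dh^2+\epsilon^2W^2dt^2$.
This surface has curvature $-W_{hh}/W\le0$.
On it, $e$ has Hessian $e''dh^2+\epsilon^2e'WW_h\,dt^2\ge0$.
So the warped product is non-positively curved \cite{BO}.
In the orthonormal frame along $(\partial_h,\partial_x,\partial_t)$, the Hessian of $\pm x+u$ is
$$\begin{pmatrix}u''&\mp e'/e^2&0\\ \mp e'/e^2&u'e'/e&0\\0&0&u'W_h/W\end{pmatrix}.$$
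The diagonal entries are non-negative, and $u''u'e'/e=2e'^2/e\ge2(e'/e^2)^2$.
Hence this matrix is positive semidefinite.

On $\mathcal S_n$ we compare $\gm_\omega$ with this metric, which reads $dh^2+e^2(dx^2+\epsilon^2dy^2)$ there.
Write $H=H_n$, and let $c$ denote positive constants depending only on $\epsilon$.
Its sectional curvatures lie between $-e''/e$ and $-(e'/e)^2$, so they are at most $-cH^{-5/2}$.
The least eigenvalue of the matrix above is at least $\frac14\min(u'',u'e'/e)\ge cH^{-11/8}$.
Now divide the coordinates $(x,y,h)$, the lengths and the functions $\psi,\breve\psi$ by $H$.
The coefficients of the metric become uniformly elliptic and bounded in $C^2$, and the differentials of the two functions are bounded.
The curvature becomes at most $-cH^{-1/2}$, and the Hessians at least $cH^{-3/8}$.
The metric $\gm_\omega$ is obtained by replacing $dy$ with $dy+\chi_n\tau_n\,dh$.
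In the rescaled coordinates this is a perturbation of size $O(H^{-1})$ in $C^2$.
So it preserves both signs once $H_1$ is large.

Finally, extend $e$ to a smooth convex decreasing function on $\R$, with $W=2e$ for $h\le0$.
This extends $\gm_\omega$ to a complete non-positively curved metric on $\R^3$.
The function $h$ is concave on $\{h<H_1\}$, so $\{h\ge0\}$ is convex.
\end{proof}

\begin{lem}\label{lem.speed}
Let $m$ be an ergodic shift-invariant probability measure on $\Omega$.
For $m$-a.e.\ $\omega$, the distance in $M_\omega$ satisfies
$$\lim_{N\to\infty}\frac{d(p_0,p_N)}{N}=\Bigl(1+\epsilon^2\Bigl(\int f\,dm\Bigr)^2\Bigr)^{1/2}.$$
\end{lem}
\begin{proof}
Put $\Sigma_n(N)=\bigl(N^2+\epsilon^2(\int_0^Nw_n)^2\bigr)^{1/2}$.
Lemma \ref{lem.leaf} (1) gives $d(p_0,p_N)\ge\Sigma_\infty(N)$.
The plane $h=H_{n+1}$ carries the flat metric $e^2(dx^2+\epsilon^2w_n^2dt^2)$.
Going up to this plane, across it and down again, we get
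$$d(p_0,p_N)\le4H_{n+1}+e(H_{n+1})\Sigma_n(N).$$
By Birkhoff's theorem, $\frac1N\int_0^Nw_n\to\int f_n\,dm$ almost surely for each $n\le\infty$.
Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{Past and future}
Let $\theta(t,h)$ and $\breve\theta(t,h)$ be the functions which equal $t$ at $h=0$ and are constant along the vector fields
$$\partial_h-\sum_n\frac{\chi_n(h)}{w_{n-1}(t)}\,\partial_t\qquad\text{and}\qquad\partial_h+\sum_n\frac{\chi_n(h)}{w_{n-1}(t)}\,\partial_t$$
respectively.
While crossing $\mathcal S_n$, an integral curve moves in $t$ by an amount between $2$ and $4$.
Therefore
\begin{equation}\label{eq.theta}
\theta-t,\ \ t-\breve\theta\ \in\
\begin{cases}\{0\}&\text{if }h\le H_1,\\ [2n-2,4n]&\text{on }\mathcal S_n,\\ [2n,4n]&\text{on }\mathcal R_n.\end{cases}
\end{equation}
In particular both differences lie in $[0,h/50]$.

\begin{defi}
Let $\lambda=11/10$.
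For $r\in\R$, consider the convex functions
$$\rho_r:=d(\cdot,p_r)+\lambda(\psi-r),\qquad\breve\rho_r:=d(\cdot,p_r)+\lambda(\breve\psi+r)$$
on $M_\omega$.
The {\em past} and the {\em future} of $r$ are
$$P_r:=\{\rho_r\le0,\ \theta\le r\},\qquad F_r:=\{\breve\rho_r\le0,\ \breve\theta\ge r\}.$$
For integers $i\le j$, the {\em diamond} of $[i,j]$ is $D[i,j]:=F_i\cap P_j$.
\end{defi}

Reversing the line exchanges past and future.
So each statement below has a reversed version, which we use freely.

\begin{lem}\label{lem.past}
Let $C_r$ be the convex set $\{\rho_r\le0\}$.
\begin{enumerate}
\item If $r\le r'$, then $\rho_{r'}\le\rho_r-(r'-r)/20$.
\item We have $x\le r-h$ on $C_r$.
\item Near any point of $C_r\cap\{\theta\ge r\}$, the level sets of $\theta$ are totally geodesic, and $\nabla\theta$ is orthogonal to $\nabla x$ and $\nabla h$.
\item Let $\gamma$ be a geodesic segment in $C_r$ with $\max\theta\circ\gamma\ge r$.
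If the maximum is attained at a point where $(\theta\circ\gamma)'=0$, then $\theta\circ\gamma$ is constant.
\item The set $P_r$ is closed and convex.
It contains $p_r$, and it lies in the interior of $P_{r'}$, relative to $M_\omega$, for $r<r'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This holds because $d(p_r,p_{r'})\le(1+O(\epsilon))(r'-r)$.

(2) On $C_r$, Lemma \ref{lem.leaf} (1) gives
$$(r-x+h)/\sqrt2\le d(\cdot,p_r)\le\lambda(r-x+2\epsilon h).$$
Since $1/\sqrt2-2\lambda\epsilon\ge\lambda-1/\sqrt2>0$, we get $h\le r-x$.

(3) If the point lies in $\mathcal S_n$, then $t-x\ge h-h/50$ by (2) and (\ref{eq.theta}), so $\tau_n=1$ near it.
Thus in all cases $dt+a\,dh$ is a multiple of $d\theta$ near the point.
In the coordinates $(x,\theta,h)$ the metric has the form $dh^2+e(h)^2dx^2+V(\theta,h)^2d\theta^2$, which proves (3).

(4) The set of parameters at which $\theta\circ\gamma$ is maximal and has derivative zero is closed.
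By (3) it is also open.

(5) A geodesic between two points of $P_r$ lies in $C_r$.
By (4), $\theta$ cannot exceed $r$ on it.
The remaining claims follow from the definition and (1).
\end{proof}

By (2), we have $i+h\le x\le j-h$ on $F_i\cap P_j$.
So this set is empty if $i>j$, diamonds are compact and convex, and $D[i,i]=\{p_i\}$.
A point $z=(x,t,h)$ satisfies $\rho_x(z)\le d(z,p_x)\le2h+|x-t|$.
By (1) and (\ref{eq.theta}),
\begin{equation}\label{eq.support}
z\in F_{x-R}\cap P_{x+R}\qquad\text{for }R=20(2h+|x-t|).
\end{equation}
Hence there is a smallest segment $[i,j]$ with $z\in D[i,j]$.
We call it the {\em support} of $z$.
It contains both $x$ and $t$.

\begin{lem}\label{lem.local}
The subset $D[i,j]$ of the half-space and the metric on it depend only on the labels in $[i,j]$.
\end{lem}
\begin{proof}
Let $\omega$ and $\omega'$ have the same labels in $[i,j]$, and let $z=(x,t,h)\in D_\omega[i,j]$.
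Then $[i,j]$ contains $[\breve\theta(z),\theta(z)]$ and $[x-h,x+h]$.
By (\ref{eq.theta}), these two intervals contain all the edges used to define $W$ and $a$ at $z$.
So $\gm_\omega=\gm_{\omega'}$ at $z$.

Next, follow the integral curve which defines $\theta(z)$ from $(t,h)$ down to height zero.
While it is in a slab $\mathcal S_k$, its first coordinate $t'$ lies in $[t,\theta(z)-2(k-1)]$, and moreover $t-2(k-1)\ge\breve\theta(z)$.
Hence $w_{k-1}(t')$ is the same for $\omega$ and $\omega'$.
So this curve is an integral curve for $\omega'$ too, and $\theta(z)$ is the same for both sequences.
The same holds for $\breve\theta(z)$.

The $\gm_\omega$-geodesics from $z$ to $p_i$ and $p_j$ lie in $D_\omega[i,j]$, where the two metrics agree.
So the distances from $z$ to $p_i$ and $p_j$ are no larger for $\omega'$ than for $\omega$, and $z\in D_{\omega'}[i,j]$.
By symmetry the two diamonds are equal.
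Since they are convex, their distance functions agree.
\end{proof}

The next lemma says that the boundaries of a past and of a future meet at a non-acute angle.

\begin{lem}\label{lem.proj}
Let $i<j$.
The nearest point projection to $F_i$ maps $P_j$ into $D[i,j]$.
\end{lem}
\begin{proof}
We first show that if $i<r$ and $z\notin\{p_i,p_r\}$, then
\begin{equation}\label{eq.angle}
\breve\rho_i(z)=\rho_r(z)=0\quad\Longrightarrow\quad\langle\nabla\breve\rho_i,\nabla\rho_r\rangle>0\ \text{ at }z.
\end{equation}
Let $d_i,d_r$ be the distances from $z$ to $p_i,p_r$, and let $U_i,U_r$ be their gradients.
We have $|u(h)|\le2\epsilon h\le2\epsilon\min(d_i,d_r)$.
So the two equations give
$$x-i=(\lambda^{-1}+O(\epsilon))\,d_i,\qquad r-x=(\lambda^{-1}+O(\epsilon))\,d_r.$$
By convexity of $\psi$,
$$\langle U_i,\nabla\psi\rangle\ge\frac{\psi(z)-\psi(p_i)}{d_i}=\lambda^{-1}+O(\epsilon),$$
and likewise $\langle U_r,\nabla\breve\psi\rangle\ge\lambda^{-1}+O(\epsilon)$.
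Also $d(p_i,p_r)\le c(d_i+d_r)$ with $c=\lambda^{-1}+O(\epsilon)<1$.
By angle comparison,
$$\langle U_i,U_r\rangle\ge\frac{d_i^2+d_r^2-c^2(d_i+d_r)^2}{2d_id_r}\ge1-2c^2.$$
Finally $\langle\nabla\psi,\nabla\breve\psi\rangle=-1+O(\epsilon)$.
Adding up, we get
$$\langle U_i+\lambda\nabla\breve\psi,\ U_r+\lambda\nabla\psi\rangle\ge3-2\lambda^{-2}-\lambda^2+O(\epsilon).$$
Since $3-2\lambda^{-2}-\lambda^2>1/10$, this proves (\ref{eq.angle}).

Now let $q\in P_j$, and suppose that its projection $z$ to $F_i$ is not in $P_j$.
Then $z\ne q$ and $z\ne p_i$.
Let $v$ be the direction at $z$ of the geodesic to $q$.
The set $F_i$ is defined by the non-positivity of $\breve\rho_i$, $i-\breve\theta$ and $-h$.
Call one of these functions {\em active} if it vanishes at $z$.
We will find a vector $N$ at $z$ such that
\begin{equation}\label{eq.N}
\langle N,v\rangle<0,\qquad\langle N,\nabla\varphi\rangle\ge0\ \text{ for every active }\varphi.
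\end{equation}
This gives a contradiction, as follows.
Let $v_0$ be the direction from $z$ to a point where all three functions are negative.
Then $\langle v_0,\nabla\varphi\rangle<0$ for every active $\varphi$.
This follows from convexity for $\breve\rho_i$, from Lemma \ref{lem.past} (4) for $i-\breve\theta$, and from the concavity of $h$ on $\{h<H_1\}$ for $-h$.
So for small $\delta>0$, moving from $z$ in the direction $-N+\delta v_0$ keeps us in $F_i$ and decreases the distance to $q$.

Suppose that $\rho_j(z)>0$.
By Lemma \ref{lem.past} (1), there is $r>j$ with $\rho_r(z)=0$.
We have $z\ne p_r$, since $p_r$ is interior to $F_i$ relative to $M_\omega$, and $z$ is not.
Take $N=\nabla\rho_r=U_r+\lambda\nabla\psi$.
As $\rho_r(q)<0$, convexity gives $\langle N,v\rangle<0$.
If $\breve\rho_i$ is active, we use (\ref{eq.angle}).
If $\varphi=i-\breve\theta$ or $\varphi=-h$ is active, then $\langle U_r,\nabla\varphi\rangle\ge0$, because the geodesic from $p_r$ to $z$ lies in $F_i$.
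Moreover $\langle\nabla\psi,\nabla\varphi\rangle$ is zero in the first case, by Lemma \ref{lem.past} (3), and is $-u'>0$ in the second.
Thus (\ref{eq.N}) holds.

Suppose instead that $\rho_j(z)\le0$, so that $\theta(z)>j$.
Take $N=\nabla\theta$.
The geodesics from $q$ and from $p_i$ to $z$ lie in $C_j$ and start in $\{\theta\le j\}$.
By Lemma \ref{lem.past} (4), $\theta$ has positive derivative at $z$ along both.
Hence $\langle N,v\rangle<0$ and $\langle N,U_i\rangle>0$.
Since $N$ is orthogonal to $\nabla x$ and $\nabla h$, this takes care of $\breve\rho_i$ and $-h$.
The function $i-\breve\theta$ is not active.
For otherwise Lemma \ref{lem.past} (2) and (\ref{eq.theta}) would give $2h\le j-i<\theta-\breve\theta\le h/25$ at $z$.
Again (\ref{eq.N}) holds.
\end{proof}

\subsection{Gluing the leaves}
By Lemma \ref{lem.local}, each segment $J$ between two vertices of $\T$ has a diamond $D_J$, which is a convex subset of $M_L$ for every line $L\supset J$.

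\begin{defi}
The space $X_f$ is the disjoint union of all the leaves $M_L$, with the copies of each $D_J$ identified.
The distance between two points is the infimum of the lengths of finite chains of geodesic segments in leaves joining them.
\end{defi}

The support of a point is preserved by the identifications.
So each leaf injects into $X_f$, and a point lies in $M_L$ exactly when its support lies in $L$.
The action of $G$ on $\T$ preserves the labels, and hence induces an isometric action on $X_f$.
The curves $r\mapsto p_r$ fit together to a continuous equivariant map $\T\to X_f$.
We take the image of the identity vertex as the base point $o$.

\begin{lem}\label{lem.loccat}
Each point of $X_f$ has a CAT(0) neighborhood, and each inclusion $M_L\to X_f$ is a locally isometric embedding.
\end{lem}
\begin{proof}
Let $z$ have support $[i,j]$.
By Lemma \ref{lem.past} (5), in any leaf containing $z$, the support of a point close to $z$ contains $[i,j]$ and is contained in $[i-1,j+1]$.
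The required closeness is uniform, since there are finitely many ways to extend $[i,j]$ by one edge on each side.
It follows that near $z$, the space $X_f$ is isometric to the space glued from the diamonds of these extensions.

Suppose first that $i<j$.
There are two ways to add an edge at each end.
For $k,l\in\{0,1,2\}$, let $D_{kl}$ be the diamond of the segment with the $k$-th choice on the left and the $l$-th on the right, where $0$ means that no edge is added.
By Theorem \ref{thm.glue}, each space
$$Y_k:=D_{k1}\cup_{D_{k0}}D_{k2}$$
is CAT(0).
We claim that $Y_0$ is isometrically embedded in $Y_k$ for $k=1,2$.
Let $z_1\in D_{01}$ and $z_2\in D_{02}$.
Their distance in $Y_k$ is $d(z_1,q)+d(q,z_2)$ for some $q\in D_{k0}$.
Let $q'$ be the projection of $q$ to $D_{00}$.
By Lemma \ref{lem.proj}, $q'$ is also the projection of $q$ to $F_i$ in any leaf containing $D_{kl}$, for $l=1,2$.
Hence $d(z_l,q')\le d(z_l,q)$, which proves the claim.
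The union of the four diamonds is $Y_1\cup_{Y_0}Y_2$.
So it is CAT(0), and each diamond is convex in it.

Suppose now that $i=j=0$, so that $z=p_0$.
Number the three edges at this vertex.
Let $B_{kl}$ be a closed ball around $z$, of a fixed small radius, in the diamond of the union of the $k$-th and $l$-th edges.
Let $K_k$ be its intersection with the diamond of the $k$-th edge.
The local model consists of $B_{12},B_{13},B_{23}$ glued along $K_1,K_2,K_3$.
A unit vector $v$ at $z$ pointing to a point of $P_0$ satisfies $1+\lambda\langle v,\nabla\psi\rangle\le0$.
Since $\lambda^{-1}>\cos(\pi/6)$, it makes an angle less than $\pi/6$ with $-\partial_x$.
So $K_k$ and $K_l$ make an angle at least $2\pi/3$ at $z$ in $B_{kl}$.

Near $z$ the reflection $x\mapsto-x$ is an isometry.
Its fixed set $Q$ cuts $B_{23}$ into convex halves $B_2\supset K_2$ and $B_3\supset K_3$, and it makes an angle at least $\pi/3$ with $K_2$ and with $K_3$.
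For $k=2,3$, the space $A_k:=B_{1k}\cup_{K_k}B_k$ is CAT(0).
Let $z_1\in K_1$, $q\in K_k$ and $z_2\in Q$.
Comparing with two adjacent planar hinges of angles $2\pi/3$ and $\pi/3$, we get
$$d(z_1,q)+d(q,z_2)\ge d(z_1,z)+d(z,z_2).$$
So the wedge of $K_1$ and $Q$ at $z$ is isometrically embedded in both $A_2$ and $A_3$.
The local model is obtained by gluing $A_2$ and $A_3$ along this wedge.
Hence it is CAT(0) and $B_{12}$ is convex in it.
By symmetry, so are $B_{13}$ and $B_{23}$.
\end{proof}

\begin{thm}\label{thm.real}
Let $f$ satisfy Condition \ref{cond.f}.
Then $X_f$ is a proper CAT(0) space of dimension three, and the orbit map $G\to X_f$ is a bi-Lipschitz embedding.
For every ergodic shift-invariant probability measure $m$ on $\Omega$ and $m$-a.e.\ $\omega$,
$$\lim_{N\to\infty}\frac{d(o,\omega_0\cdots\omega_{N-1}o)}{N}=\Bigl(1+\epsilon^2\Bigl(\int f\,dm\Bigr)^2\Bigr)^{1/2}.$$
\end{thm}
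\begin{proof}
The coordinates $x$ and $t$ of a point lie in its support, so they define maps $X_f\to\T$.
By Lemma \ref{lem.leaf} (1), these two maps and the height $h$ are Lipschitz, and $x$ is $1$-Lipschitz.
By (\ref{eq.support}), each bounded subset of $X_f$ is therefore covered by finitely many diamonds.
Thus $X_f$ is proper and has dimension three.
The map $x$ and the curves $r\mapsto p_r$ show that $|g|\le d(o,go)\le(1+O(\epsilon))|g|$, where $|g|$ is the word length.

Next we show that $X_f$ is simply connected.
By the description of the local models, every loop is homotopic to a finite chain of geodesic segments in leaves.
Join each break point, inside the diamond of its support, to the image of a vertex of that support.
This path lies in every leaf which contains the break point.
The loop is now a product of paths, each lying in one leaf and having its endpoints on the curve $r\mapsto p_r$.
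As the leaves are simply connected, the loop is homotopic to the image of a loop in $\T$.
So it is null-homotopic.

By Lemma \ref{lem.loccat} and Theorem \ref{thm.glue}, $X_f$ is CAT(0) and the leaves are isometrically embedded.
The formula now follows from Lemma \ref{lem.speed}.
\end{proof}

\section{Discontinuity of drift in dimension three}\label{sec.disc}
We keep the group $G$ and the set $S$ of Section \ref{sec.space}.
Every $\mu\in\Delta(S)$ is symmetric, since the generators are involutions.
Let $\ell_\T(\mu)$ be the drift on $\T$.
It is positive and continuous \cite{EK,GMM}.
The walk converges to an end of $\T$.
The law $\nu_\mu$ of this end is the unique $\mu$-stationary measure on $\partial\T$, so it depends continuously on $\mu$.

We recall its classical description \cite{DM}.
Let $q_i$ be the probability that the walk visits $s_i$, and let $r_i$ be the probability that the limit word begins with $s_i$.
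By the Markov property, $r_i=q_i(1-r_i)$, and the limit word begins with a given reduced word $s_{i_1}\cdots s_{i_n}$ with probability $q_{i_1}\cdots q_{i_{n-1}}r_{i_n}$.
So $\nu_\mu$ is the law of the irreducible aperiodic Markov chain which moves from $s_i$ to $s_j$, for $j\ne i$, with probability $r_j/(1-r_i)$.
Let $m_\mu$ be the stationary version of this chain on $\Omega$.
It is ergodic and depends continuously on $\mu$, and its one-sided marginal is equivalent to $\nu_\mu$.

\begin{prop}\label{prop.formula}
The drift on $X_f$ is
$$\ell(\mu)=\ell_\T(\mu)\Bigl(1+\epsilon^2\Bigl(\int f\,dm_\mu\Bigr)^2\Bigr)^{1/2}.$$
\end{prop}
\begin{proof}
The walk visits every vertex of the ray to its limit end.
If $n_N$ is the time of its first visit to the $N$-th vertex, then $N/n_N\to\ell_\T(\mu)$.
Compute the drift along the times $n_N$ using Theorem \ref{thm.real}.
\end{proof}

\begin{lem}\label{lem.test}
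For each non-empty compact set $K\subset\Delta(S)$, there is a function $f_K$ satisfying Condition \ref{cond.f} such that
$$\int f_K\,dm_\mu\ge\frac32\ \text{ for }\mu\in K,\qquad\int f_K\,dm_\mu=1\ \text{ for }\mu\notin K.$$
\end{lem}
\begin{proof}
Let $\mathbf v(\mu)\in\R^3$ be the law of the unordered pair $\{\omega_0,\omega_1\}$ under $m_\mu$.
Its entry at $\{s_i,s_j\}$ is proportional to $r_ir_j$.
So $\mathbf v(\mu)$ determines the $r_i$, and hence the $q_i$.
Conditioning on the first step gives $q_i=\mu(s_i)+q_i\sum_{j\ne i}\mu(s_j)q_j$, so that $\mu(s_i)$ is proportional to $q_i/(1-q_i^2)$.
Thus $\mathbf v$ is continuous and injective.

Let $\mathbf v_N(\omega)$ be the empirical law of the pairs $\{\omega_k,\omega_{k+1}\}$ for $-N\le k<N$.
It is locally constant and $\iota$-invariant.
It converges to $\mathbf v(\mu)$ almost surely for $m_\mu$.
By Chebyshev's inequality for finite Markov chains, the convergence in probability is uniform on $K$.
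So we can choose $N_j\to\infty$ such that the open sets
$$U_j:=\{\omega\mid\operatorname{dist}(\mathbf v_{N_j}(\omega),\mathbf v(K))>1/j\}\qquad(j\ge1)$$
satisfy $m_\mu(U_j)\le2^{-j-1}$ for all $\mu\in K$.
Their union $U$ has measure at most $1/2$ if $\mu\in K$, and measure $1$ if $\mu\notin K$.
We take $f_K=2-\mathbf 1_U$.
\end{proof}

\begin{thm}\label{thm.three}
Let $G=\Z/2*\Z/2*\Z/2$, and let $S$ be its standard generating set.
For a subset $E\subset\Delta(S)$, the following are equivalent.
\begin{enumerate}
\item The set $E$ is a meagre $F_\sigma$ set.
\item There is a proper isometric action of $G$ on a proper CAT(0) space of dimension three for which $E$ is the set of discontinuity points of $\ell$.
\end{enumerate}
\end{thm}
\begin{proof}
The discontinuity points of an upper semicontinuous function form a meagre $F_\sigma$ set, so (2) implies (1).

Conversely, if $E$ is empty we take $X_f$ with $f$ constant.
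Otherwise write $E=\bigcup_{k\ge1}K_k$ with each $K_k$ non-empty, compact and nowhere dense.
The function $f=\sum_k2^{-k}f_{K_k}$ satisfies Condition \ref{cond.f}, and we consider the action on $X_f$.
By Proposition \ref{prop.formula}, $\ell$ has the same discontinuity points as
$$\Phi=\sum_k2^{-k}\Phi_k,\qquad\text{where }\Phi_k(\mu)=\int f_{K_k}\,dm_\mu.$$
The series converges uniformly, so $\Phi$ is continuous at each point outside $E$.
If $\mu\in K_k$, choose $\mu_n\to\mu$ with $\mu_n\notin K_k$.
Every term of the series is upper semicontinuous, so Lemma \ref{lem.test} gives $\limsup\Phi(\mu_n)\le\Phi(\mu)-2^{-k-1}$.
\end{proof}

\begin{coro}\label{cor.ld}
There are a proper action of $G$ on a proper three-dimensional CAT(0) space and a number $r<\ell(\mu)$, where $\mu$ is the uniform measure on $S$, such that
$$\lim_{n\to\infty}\frac1n\log\mathbb P_\mu\bigl(d(o,Z_no)\le rn\bigr)=0.$$
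\end{coro}
\begin{proof}
Apply Theorem \ref{thm.three} with $E=\{\mu\}$.
There are $r<\ell(\mu)$ and $\mu_k\to\mu$ with $\ell(\mu_k)<r$.
For fixed $k$, the event in question has $\mathbb P_{\mu_k}$-probability tending to $1$.
So its $\mathbb P_\mu$-probability is at least $\frac12\bigl(\min_{s\in S}\mu(s)/\mu_k(s)\bigr)^n$ for large $n$.
Now let $k\to\infty$.
\end{proof}

\begin{rmk}
The spaces $X_f$ are singular, and the action of $G$ on them is not cocompact.
We do not know whether the drift can be discontinuous on a Hadamard manifold, or on a proper CAT(0) space with a cocompact isometry group.
\end{rmk}

\end{document}
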